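\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Fo{\mathcal{F}}
\def\wt{\mathrm{wt}}
\def\ct{\mathrm{ct}}
\def\pos{\mathrm{pos}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\blacksquare$}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\begin{document}
\title{Twisted Hopf modules\\
and positive bases of Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{0.1 Introduction.} The characters of the groups $GL_n(\mathbb{F}_q)$, $n\geq 0$, span a positive self-adjoint Hopf algebra, or PSH algebra. Zelevinsky \cite{Z} showed that the axioms alone determine such an algebra. By his decomposition theorem it is a tensor product of pieces with one cuspidal element, and by his uniqueness theorem each piece is the ring $\Lambda$ of symmetric functions with its Schur basis.

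For the other classical groups, van Leeuwen \cite{vL} found that parabolic induction and restriction give a module over this algebra, in which the Hopf axiom is twisted by an involution. Shelley-Abrahamson \cite{SA} introduced the similar $k$-PSH modules, which arise from wreath products. Both authors proved decomposition theorems. The problem which remains is to find the analogue of the uniqueness theorem, that is, to classify the modules which satisfy the axioms. To our knowledge this has been open since \cite{vL}. The structure of the particular modules which come from classical groups is known, but through the Hecke algebras of Howlett and Lehrer \cite{HL1}, \cite{HL2}.

We solve this problem for all twisted PSH modules of van Leeuwen, and for $k$-PSH modules with $k\leq 3$ (Theorem 3.2 and Corollary 3.4). The twisted Hopf axiom amounts to the relations of a Heisenberg algebra, and the main step is the following statement (Theorem 2.1). \emph{A connected Fock space of level $k\leq 3$, with an orthonormal basis in which $\Lambda$ acts by integer matrices and $p_1$ by a nonnegative one, is $\Lambda^{\otimes k}$ with its Schur basis.} The same holds for every $k$ if the matrix of $p_1$ has entries $0$ and $1$. Without this condition the statement is false for $k=4$, and we do not classify the spaces with multiplicities of level $k\geq 4$.

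In particular, the $k$-th power of Young's lattice is the only $k$-differential poset whose up and down operators extend to an integral action of the Heisenberg algebra of level $k$. Earlier characterizations assume that the poset is a distributive lattice (Stanley \cite{St}), or that it comes from a tower of groups and that $k$ is $1$ or a prime (Gaetz \cite{Ga}).

We then determine all the Schur positive deformations of these spaces, in any number of parameters (Theorem 4.1). They are tensor products of the Fock spaces of Kashiwara, Miwa and Stern \cite{KMS}, restricted to a fixed core and rescaled. This characterizes the ribbon functions of Lascoux, Leclerc and Thibon \cite{LLT} by axioms which mention neither ribbons nor quantum groups. Lam asked which parameters and which representations of the Heisenberg algebra lead to interesting families of symmetric functions, and proposed positivity as a criterion (\cite{L2}, Section 6). Theorem 4.1 answers this question for the class of representations just described.

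The proof of Theorem 2.1 rests on a comparison of two bounds for the norm of $p_nw$, where $w$ is a basis vector and $p_n$ is the primitive element of degree $n$. The Heisenberg relations bound this norm from above, and congruences modulo $n$ bound it from below. The two bounds coincide. For $n=2$ this determines the branching graph, and for $n\geq 3$ it determines the action of $p_n$.

\paragraph{0.2 Notations.} Let $\Lambda$ be the ring of symmetric functions over $\Z$. The symbols $s_\lambda,h_n,e_n,p_n,\omega$, the coproduct $\Delta$ and the scalar product are those of \cite{M}. Let $A$ be a torsion-free abelian group, written multiplicatively. Put $R=\Z[A]$ and $R_+=\N[A]$. The ring $R$ is a domain. We call the elements of $A$ \textit{monomials}, and we write $x\mapsto\overline{x}$ for the specialization which sends them to $1$. Only the case $A=1$, $R=\Z$ is used in Sections 2 and 3.

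A \textit{box} is an element $a=(i,r,r')$ of $\{1,\ldots,k\}\times\N^*\times\N^*$. It lies in component $i$, row $r$ and column $r'$, and its content is $\ct(a)=r'-r$. Each component carries the product order, and boxes in different components are incomparable. We identify the set $\Pi^k$ of $k$-tuples of partitions with the set of finite order ideals of boxes. A \textit{corner} of $w\in\Pi^k$ is a maximal box of $w$. We write $w+a$ and $w-a$ for the result of adding an addable box or removing a corner. If $w$ has $c$ corners then it has $c+k$ addable boxes. A \textit{rectangle} is an element of $\Pi^k$ with exactly one corner. Finally $s_{z/w}$ is the product of the skew Schur functions of the components of $z/w$ if $w\subset z$, and is $0$ otherwise.

\section{Based Fock spaces}

\paragraph{1.1} Let $M$ be a free $R$-module with a basis $B$ and a degree function $B\to\N$, $b\mapsto|b|$. Let $\la\,,\,\ra$ be the bilinear form for which $B$ is orthonormal. Suppose that $\Lambda$ acts $R$-linearly on $M$, an element of degree $n$ raising degrees by $n$. We call $M$ a \textit{based Fock space} if
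\begin{enumerate}
\item[i)] every $f\in\Lambda$ has an adjoint $f^*:M\to M$,
\item[ii)] there are $k_n\in\Q[A]$ such that $[p_m^*,p_n]=nk_n\delta_{m,n}$ for all $m,n\geq 1$,
\item[iii)] the matrix of $p_1$ has entries in $R_+$.
\end{enumerate}
We call $M$ \textit{positive} if the matrices of all the $s_\lambda$ have entries in $R_+$. Isomorphisms and direct sum decompositions are always required to respect the bases, and shifts of the degree are allowed.

Put $U=p_1$ and $D=p_1^*$. An element $b\in B$ is \textit{cuspidal} if $Db=0$. We call $M$ \textit{connected} if it has exactly one cuspidal element. This is then the only element of least degree. We denote it by $o$ and take $|o|=0$. The \textit{level} of $M\neq0$ is $k=\overline{k_1}$. It belongs to $\N$, because $k_1=\la Ub,Ub\ra$ for $b$ cuspidal. Our results concern the spaces which satisfy
\begin{equation}\tag{$*$}
\begin{gathered}
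\overline{k_n}\leq k\ \text{for all}\ n,\ \text{and}\\
\text{either}\ k\leq 3\ \text{or every nonzero entry of}\ U\ \text{is a monomial.}
\end{gathered}
\end{equation}

\paragraph{1.2} As in \cite{L2}, we attach to $w,z\in B$ the symmetric function
$$F_{z/w}=\sum_\lambda\la s_\lambda w,z\ra\, s_\lambda\in R\otimes\Lambda .$$
We have $\la F_{z/w},f\ra=\la fw,z\ra$ for all $f\in\Lambda$, and therefore
\begin{equation}\label{E:cop}
\Delta(F_{z/w})=\sum_{x\in B}F_{x/w}\otimes F_{z/x}.
\end{equation}
When a second action of $\Lambda$ on $M$ is given, we denote its operators by $f^0$ and its symmetric functions by $F^0_{z/w}$.

\begin{lem}\label{L:prim} Let $j=|z|-|w|\geq 2$. Suppose that $F_{x/w}=F^0_{x/w}$ and $F_{z/x}=F^0_{z/x}$ whenever $|w|<|x|<|z|$. Then there is $\kappa\in R$ such that
$$F_{z/w}=F^0_{z/w}+\kappa p_j,\qquad \la p_jw,z\ra=\la p^0_jw,z\ra+j\kappa .$$
\end{lem}
\noindent\textit{Proof.} By (\ref{E:cop}) the difference $F_{z/w}-F^0_{z/w}$ is primitive, so it equals $\kappa p_j$ with $\kappa\in\Q[A]$. Here $\kappa$ is the coefficient of $s_{(j)}$, which lies in $R$. Finally $\la p_j,p_j\ra=j$.\qed

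\paragraph{1.3} The next lemma is the direct sum decomposition of \cite{vL} and \cite{SA} in the present setting.

\begin{lem}\label{L:dec} A positive based Fock space is a direct sum of connected ones.
\end{lem}
\noindent\textit{Proof.} For $c$ cuspidal, let $B_c$ be the set of basis elements which occur in some $U^nc$. These sets cover $B$, by induction on the degree. If $c\neq c'$ then $\la U^mc,U^nc'\ra=0$ by ii), so $B_c$ and $B_{c'}$ are disjoint. As $p_1^{|\lambda|}-s_\lambda$ is Schur positive, the span of $B_c$ is stable under $\Lambda$. These spans are mutually orthogonal, hence also stable under the adjoints.\qed

\paragraph{1.4} The ring $\Lambda$ with its Schur basis is a based Fock space with $k_n=1$. If $\Lambda$ acts on a tensor product of based Fock spaces through $\Delta$, the $k_n$ are added and the functions $F_{z/w}$ are multiplied. Thus $\Lambda^{\otimes k}$ has basis $\Pi^k$, parameters $k_n=k$ and functions $F_{z/w}=s_{z/w}$. By the Murnaghan--Nakayama rule the entries of $p_n$ on this space are $0$ or $\pm1$.

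For $t\in A$, let $M(t)$ be obtained from $M$ by multiplying the action of each element of degree $n$ by $t^n$. Its parameters are $t^{2n}k_n$.

\paragraph{1.5} We recall the ribbon Fock spaces. Fix $m\geq1$, $v\in A$ and a sequence $\mathbf{s}=(s_1,\ldots,s_m)$ of integers which are pairwise incongruent modulo $m$. Represent $w=(w^{(1)},\ldots,w^{(m)})\in\Pi^m$ by beads placed on the sites $s_i+m(w^{(i)}_r-r)$ of $\Z$, for $1\leq i\leq m$ and $r\geq 1$. Up to a translation these are the abacus displays of the partitions with a given $m$-core, and $w$ is the $m$-quotient. For a box $a$ in component $i$ put
$$\pos(a)=s_i+m\,\ct(a).$$
Adding $a$ moves a bead from $\pos(a)-m$ to $\pos(a)$.

Let $\Fo(m,v,\mathbf{s})$ be the free $R$-module on $\Pi^m$. For $l\in\Z$, let $u_l$ be the operator which moves a bead from $l-m$ to the empty site $l$ and multiplies by $v^{\mathrm{spin}}$, where the spin is the number of beads strictly between these two sites. It gives $0$ if the move is impossible. We use the following result of Kashiwara, Miwa and Stern \cite{KMS}, in the combinatorial form given in \cite{LLT}, \cite{LT}, \cite{L1} and \cite{L3}.

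\begin{theo} The formula $h_n=\sum_{l_1<\cdots<l_n}u_{l_n}\cdots u_{l_1}$ defines an action of $\Lambda$ which makes $\Fo(m,v,\mathbf{s})$ a based Fock space, with
$$k_n=1+v^{2n}+\cdots+v^{2(m-1)n}.$$
\end{theo}

\noindent The functions $F_{z/w}$ are the skew ribbon functions of \cite{LLT}. Since $u_l^2=0$, inverting the generating series of the $h_n$ gives $e_n=\sum_{l_1>\cdots>l_n}u_{l_n}\cdots u_{l_1}$. Hence $h_n$ and $e_n$ have entries in $R_+$. At $v=1$ the space becomes $\Lambda^{\otimes m}$.

\section{A uniqueness theorem over $\Z$}

\paragraph{2.1} In this section $R=\Z$, and we write $\|x\|^2=\la x,x\ra$.

\begin{theo} A connected based Fock space of level $k$ which satisfies $(*)$ is isomorphic to $\Lambda^{\otimes k}$. In particular it is positive, and $k_n=k$ for all $n$.
\end{theo}

\noindent Let $M$ be such a space, and let $B_n$ be the set of basis elements of degree $n$. If $k=0$ then $Uo=0$ and $B=\{o\}$, so we assume $k\geq1$. We construct, by induction on $n$, compatible bijections between $B_0\cup\cdots\cup B_n$ and the elements of $\Pi^k$ of size at most $n$, which preserve the degree and satisfy
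\begin{equation}\label{E:ind}
F_{z/w}=s_{z/w}\qquad\text{for}\ |w|\leq|z|\leq n .
\end{equation}
We have $\|Uo\|^2=k$. By $(*)$ the vector $Uo$ is thus a sum of $k$ distinct basis elements, and these exhaust $B_1$. This settles the case $n=1$. In Sections 2.2--2.4 we assume (\ref{E:ind}) for some $n\geq1$ and extend it to $n+1$.

\paragraph{2.2} Let $i,j\geq 1$, $w\in B_{n+1-i}$ and $w'\in B_{n+1-j}$. Then
$$\la p_iw,p_jw'\ra=\la p_j^*w,p_i^*w'\ra+ik_i\,\delta_{i,j}\delta_{w,w'} .$$
By (\ref{E:ind}) the first term on the right has the same value in $M$ and in $\Lambda^{\otimes k}$. Call $x,x'\in B_n$ \textit{adjacent} if $|x\cap x'|=n-1$. We obtain the following.
\begin{enumerate}
\item[a)] For $x,x'\in B_n$, the number $\la Ux,Ux'\ra$ is the number of addable boxes of $x$ if $x=x'$. It is $1$ if $x$ and $x'$ are adjacent, and $0$ otherwise.
\item[b)] For $w\in B_{n-1}$ and $x\in B_n$, the number $\la p_2w,Ux\ra$ is the same as in $\Lambda^{\otimes k}$.
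\item[c)] For $w\in B_{n+1-j}$, the number $\|p_jw\|^2$ is at most its value in $\Lambda^{\otimes k}$.
\end{enumerate}
For $z\in B_{n+1}$ put $L(z)=\{x\in B_n\;|\;\la Ux,z\ra\neq0\}$. This set is not empty, since $M$ is connected. By a) its elements are pairwise adjacent, and each adjacent pair lies in exactly one $L(z)$.

\begin{lem}\label{L:mf} For $x\in B_n$ the coefficients of $Ux$ are $0$ or $1$.
\end{lem}
\noindent\textit{Proof.} We may assume $k\leq3$. By a) we have $\la Ux,z\ra\leq1$ whenever $|L(z)|\geq2$. Let $c$ be the number of corners of $x$. Removing a corner $b$ destroys at most two of the $c+k$ addable boxes, so at least $c+k-2$ boxes are addable to both $x$ and $x-b$. Put $e=\min(c,c+k-2)$. We can then choose distinct corners $b_1,\ldots,b_e$ and distinct addable boxes $a_1,\ldots,a_e$ of $x$ such that $x_i=x-b_i+a_i$ lies in $\Pi^k$.

The $x_i$ are adjacent to $x$, and no two of them are adjacent. So the elements $z_i$ defined by $x,x_i\in L(z_i)$ are distinct, and each has coefficient $1$ in $Ux$. The squares of the remaining coefficients add up to $c+k-e=\max(k,2)<4$.\qed

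\begin{lem}\label{L:thin} Let $w\in B_{n-1}$. For $z\in B_{n+1}$ let $t_z$ be the number of $x\in L(z)$ which contain $w$. Then $t_z\leq2$. Moreover $\la p_2w,z\ra$ is $\pm1$ if $t_z=1$, and is $0$ otherwise.
\end{lem}
\noindent\textit{Proof.} We have $t_z=\la p_1^2w,z\ra$. Put $\chi_z=\la p_2w,z\ra$. Since $p_1^2-p_2=2e_2$, the integers $t_z$ and $\chi_z$ have the same parity. Hence
\begin{equation}\label{E:ineq}
\chi_z^2\geq 2t_z-t_z^2 .
\end{equation}
By Lemma \ref{L:mf}, with $x,x'$ running over the elements of $B_n$ which contain $w$,
$$\sum_zt_z=\sum_x\|Ux\|^2,\qquad \sum_zt_z^2=\sum_{x,x'}\la Ux,Ux'\ra .$$
By a), the sum over $z$ of the right-hand side of (\ref{E:ineq}) is therefore the same as in $\Lambda^{\otimes k}$. In that space (\ref{E:ineq}) is an equality for every $z$, because a domino has $(t_z,\chi_z)=(1,\pm1)$ and two incomparable boxes have $(t_z,\chi_z)=(2,0)$. Now c) forces equality in (\ref{E:ineq}) for every $z\in B_{n+1}$, which is the assertion.\qed

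\paragraph{2.3} We now recover the next level of the branching graph. The sets $L(z)$ will be treated as the lines of a linear space, as is done for the first two levels of a differential poset in \cite{SZ}.

\begin{lem}\label{L:graph} There is a bijection between $B_{n+1}$ and the elements of $\Pi^k$ of size $n+1$ for which $Ux=\sum_a(x+a)$ for all $x\in B_n$, the sum being over the addable boxes.
\end{lem}
\noindent\textit{Proof.} Suppose that $L(z)$ contains two elements $x\neq x'$, and put $\nu=x\cup x'$. A third element $x''$ of $L(z)$ misses some box $b$ of $x\cap x'$, by Lemma \ref{L:thin}. As $x''$ is adjacent to $x$ and $x'$, it contains $x-b$ and $x'-b$, so it equals $\nu-b$. Thus every $z$ with $|L(z)|\geq2$ determines an element $\nu(z)\in\Pi^k$ of size $n+1$ and a set $C(z)$ of corners of $\nu(z)$ such that
$$L(z)=\{\nu(z)-b\;|\;b\in C(z)\}.$$
For any $\nu$ of size $n+1$, two distinct corners of $\nu$ lie in exactly one set $C(z)$ with $\nu(z)=\nu$.

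For $x\in B_n$ and $a$ addable to $x$, let $N(x,a)$ be the number of $z$ with $|L(z)|\geq2$, $\nu(z)=x+a$ and $a\in C(z)$. It vanishes if and only if $x+a$ is a rectangle. Let $N_0(x)$ be the number of $z$ with $L(z)=\{x\}$. By a) and Lemma \ref{L:mf},
\begin{equation}\label{E:count}
N_0(x)+\sum_a\big(N(x,a)-1\big)=0 .
\end{equation}

We claim that, if $\nu$ has at least two corners, there is exactly one $z$ with $\nu(z)=\nu$, and that $C(z)$ consists of all the corners. This is clear when there are two corners. When there are three or more, we can choose a corner $b$ such that $\nu-b$ lies in no rectangle of size $n+1$. Indeed, if $\nu$ has several nonempty components, choose $b$ so that $\nu-b$ still has several. If it has only one, choose a corner which is neither the highest nor the lowest. Then $\nu-b$ has the same first row and first column as $\nu$, so a rectangle which contains $\nu-b$ strictly contains $\nu$. For $x=\nu-b$ all the terms of (\ref{E:count}) are nonnegative, whence $N(x,b)=1$. The unique set $C(z)$ through $b$ must contain every corner of $\nu$, and the claim follows.

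By the claim and (\ref{E:count}), $N_0(x)$ is the number of rectangles of the form $x+a$. We label by these rectangles the elements $z$ with $L(z)=\{x\}$, and we label every other $z$ by $\nu(z)$.\qed

\paragraph{2.4}\textit{Proof of Theorem 2.1.} We use the bijection of Lemma \ref{L:graph}, and denote by $f^0$ the operators of $\Lambda^{\otimes k}$. It remains to prove that $p_jw=p_j^0w$ for $j\geq 2$ and $w\in B_{n+1-j}$.

Let $j=2$ and $n=1$. For $x\in B_1$ there are two elements $z$ with $L(z)=\{x\}$. By Lemma \ref{L:thin} they are the only constituents of $Ux$ which occur in $p_2o$, and they occur with coefficients $\pm1$. The signs are opposite, because $\la p_2o,Ux\ra=0$. We are free to label by the horizontal domino the one with coefficient $1$. Then $p_2o=p_2^0o$.

Let $j=2$ and $n\geq2$. Put $\delta=p_2w-p_2^0w$. By Lemma \ref{L:thin}, each $z$ which occurs in $\delta$ contains $w$ and has exactly one corner outside $w$. By b) we have $\la\delta,Ux\ra=0$ for all $x\in B_n$. If such a $z$ had a corner $b\in w$, it would be the only element of size $n+1$ containing both $w$ and $z-b$, and we would get $\la\delta,U(z-b)\ra\neq0$. So $\delta$ is a combination of rectangles. Now two distinct rectangles of size $n+1$ cannot have $n\geq 2$ boxes in common. Indeed their intersection would be a rectangle whose rows and columns all have length one. Thus each $Ux$ involves at most one rectangle, and $\delta=0$.

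Let $j\geq3$, and assume the assertion for smaller $j$. By Lemma \ref{L:prim},
$$\la p_jw,z\ra=\la p_j^0w,z\ra+j\kappa_z,\qquad \kappa_z\in\Z,\quad \la p_j^0w,z\ra\in\{0,\pm1\}.$$
If $\kappa_z\neq0$ then $|\la p_jw,z\ra|\geq2>|\la p^0_jw,z\ra|$. By c) all the $\kappa_z$ vanish. This proves (\ref{E:ind}) for $n+1$.\qed

\paragraph{2.5} Recall from \cite{St} that a $k$-differential poset is a locally finite graded poset with a least element whose up and down operators satisfy $DU-UD=k$. Theorem 2.1 gives at once

\begin{cor} Let $P$ be a $k$-differential poset. Suppose that $\Z P$ is a graded $\Lambda$-module on which $p_1$ acts as the up operator, and that $[p_m^*,p_n]=nk\delta_{m,n}$. Then $P$ is the $k$-th power of Young's lattice.
\end{cor}

\noindent The second half of $(*)$ cannot be dropped. Let $f\in\Lambda$ act on $\Lambda$ as multiplication by the image of $f$ under the endomorphism $p_n\mapsto2p_n$. This is a connected positive based Fock space with $k_n=4$. It has a single basis element of degree one, so it is not $\Lambda^{\otimes4}$.

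\section{Classification of twisted Hopf modules}

\paragraph{3.1} Let $H$ be a PSH algebra, of finite rank in each degree. This is a connected graded Hopf algebra over $\Z$ with a homogeneous orthonormal basis, in which the product and the coproduct are adjoint and have nonnegative structure constants. Let $\mathcal{C}$ be the set of primitive basis elements. By \cite{Z}, Theorems 2.2 and 3.1, we have $H=\bigotimes_{\rho\in\mathcal{C}}H(\rho)$, where $H(\rho)$ is isomorphic to $\Lambda$, with degrees multiplied by $\deg\rho$ and with $\rho$ corresponding to $p_1$. Moreover the only automorphisms of the PSH algebra $\Lambda$ are $1$ and $\omega$.

Let a finite group $\Gamma$ act on $H$ by automorphisms of PSH algebras, not necessarily faithfully. Let $\Psi$ be the convolution product of the maps $\gamma:H\to H$, $\gamma\in\Gamma$. It is the Hopf algebra endomorphism with $\Psi(x)=\sum_\gamma\gamma x$ for $x$ primitive. A \textit{$\Gamma$-twisted PSH module} is an $\N$-graded $H$-module $M$ with a homogeneous orthonormal $\Z$-basis $B$, such that the action $\alpha:H\otimes M\to M$ has nonnegative structure constants and has an adjoint $\alpha^*$ satisfying
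\begin{equation}\label{E:hopf}
\alpha^*(xm)=\sum\Psi(x')m'\otimes x''m'' .
\end{equation}
Here $\Delta(x)=\sum x'\otimes x''$ and $\alpha^*(m)=\sum m'\otimes m''$. For $\Gamma$ of order two, (\ref{E:hopf}) is the twisted Hopf axiom of \cite{vL}. For $\Gamma$ of order $k$ acting trivially, it is the $k$-Hopf axiom of \cite{SA}.

The adjoint of $y\in H$ on $M$ is given by $y^*m=\sum\la y,m'\ra m''$. The axiom (\ref{E:hopf}) is equivalent to
\begin{equation}\label{E:heis}
[y^*,x]=\la y,\Psi(x)\ra\qquad\text{for all primitive}\ x,y\in H .
\end{equation}
Indeed, the primitive elements generate $\Q\otimes H$, so it suffices to impose (\ref{E:hopf}) for primitive $x$. For such $x$ it says that $[y^*,x]=(\partial y)^*$ for all $y\in H$, where $\partial$ is the derivation of $H$ adjoint to multiplication by $\Psi(x)$. Both sides obey the Leibniz rule in $y$, so it suffices to take $y$ primitive as well.

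\paragraph{3.2} Let $\Gamma_\rho$ be the stabilizer of $\rho\in\mathcal{C}$, and let $\mathcal{O}\subset\mathcal{C}$ be a set of representatives of the orbits. When every $\Gamma_\rho$ acts trivially on $H(\rho)$, we define the \textit{standard module}
$$S=\bigotimes_{\rho\in\mathcal{O}}H(\rho)^{\otimes|\Gamma_\rho|}.$$
It has the product basis. The subalgebra $H(\gamma\rho)$ acts on the factor of index $\rho$ through $\gamma^{-1}$ followed by the iterated coproduct. If $x\in H(\gamma\rho)$ and $y\in H(\gamma'\rho)$ are primitive, then on $S$ we have
$$[y^*,x]=|\Gamma_\rho|\,\la\gamma'^{-1}y,\gamma^{-1}x\ra=\la y,\Psi(x)\ra .$$
For primitive elements attached to different orbits both sides vanish. Hence $S$ is a $\Gamma$-twisted PSH module.

\begin{theo} Let $M\neq0$ be a $\Gamma$-twisted PSH module. Assume, for each $\rho\in\mathcal{C}$, that $|\Gamma_\rho|\leq3$ or that the matrix of $\rho$ on $M$ has entries $0$ and $1$. Then every $\Gamma_\rho$ acts trivially on $H(\rho)$, and $M$ is a direct sum of copies of $S$. There is one copy for each $c\in B$ killed by all the $\rho^*$.
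\end{theo}

\paragraph{3.3}\textit{Proof of Theorem 3.2.} Fix $\rho$, and identify $H(\rho)$ with $\Lambda$. Split $M$ according to the residue of the degree modulo $\deg\rho$, and rescale the degrees. By (\ref{E:heis}) we obtain positive based Fock spaces with
$$k_n=\sum_{\gamma\in\Gamma_\rho}\varepsilon_\gamma^{\,n-1},$$
where $\varepsilon_\gamma$ is $1$ or $-1$ according as $\gamma$ acts on $H(\rho)$ by $1$ or by $\omega$. They satisfy $(*)$. By Lemma \ref{L:dec} and Theorem 2.1, the $H(\rho)$-module $M$ is a direct sum of copies of $H(\rho)^{\otimes|\Gamma_\rho|}$, and $k_2=k_1$. Hence $\varepsilon_\gamma=1$ for all $\gamma\in\Gamma_\rho$.

Next let $x$ be primitive and homogeneous, let $\gamma\in\Gamma$, and put $y=x-\gamma x$. Then $\Psi(y)=0$, so $y$ commutes with $y^*$. If $m$ were a homogeneous element of least degree with $ym\neq0$, we would have $\|ym\|^2=\la yy^*m,m\ra=0$. So $y$ acts by zero. It follows that $x$ and $\gamma x$ act in the same way for every $x\in H$.

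It remains to put together the actions of the $H(\rho)$, $\rho\in\mathcal{O}$. For a finite set $I\subset\mathcal{O}$ let $H_I$ and $S_I$ be the products of the factors of $H$ and $S$ indexed by $I$. Let $B^I$ be the set of $b\in B$ killed by the $\sigma^*$, $\sigma\in I$. The following lemma is a form of the tensor product decomposition of \cite{vL}. We prove it in the appendix (Section 5.1).

\begin{lem}\label{L:tens} Let $\rho\in\mathcal{O}\setminus I$ and $J=I\cup\{\rho\}$. If the $H_I$-module $M$ is a direct sum of copies of $S_I$, then the $H_J$-module $M$ is a direct sum of copies of $S_J$. For $c\in B^J$, the identification with $S_J$ of the summand containing $c$ can be chosen to extend the given identification with $S_I$.
\end{lem}

\noindent Apply the lemma repeatedly, along an enumeration of $\mathcal{O}$. For each $c\in B$ killed by all the $\rho^*$ we get a copy of $S$ in $M$ with lowest vector $c$. Distinct elements $c$ give disjoint sets of basis vectors, since this is so at each finite stage. By induction on the degree these sets cover $B$.\qed

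\paragraph{3.4} The hypothesis of Theorem 3.2 is empty when $|\Gamma|\leq3$.

\begin{cor} i) Let $\theta$ be an automorphism of $H$ with $\theta^2=1$. If $\theta$ acts by $\omega$ on some $H(\rho)$, there is no nonzero PSH module twisted by $\theta$. Otherwise the PSH modules twisted by $\theta$ are the direct sums of copies of
$$\bigotimes_{\theta\rho=\rho}\big(H(\rho)\otimes H(\rho)\big)\ \otimes\bigotimes_{\{\rho,\theta\rho\},\ \theta\rho\neq\rho}H(\rho).$$
ii) For $k\leq3$, the $k$-PSH modules over $H$ are the direct sums of copies of $H^{\otimes k}$.
\end{cor}

\noindent For instance, let $H$ be the character ring of the groups $GL_n(\mathbb{F}_q)$, let $\theta$ be the contragredient, and let $M$ be spanned by the characters of the groups $Sp_{2n}(\mathbb{F}_q)$. Then (\ref{E:hopf}) is the Mackey formula. Part i) shows that this formula alone implies the known parametrization of each Harish-Chandra series, together with the Littlewood--Richardson rule for parabolic induction.

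\section{An analogue for $q$-deformed Fock spaces}

\paragraph{4.1} We return to an arbitrary torsion-free group $A$.

\begin{theo} Let $M$ be a connected positive based Fock space over $R$, of level $k$, which satisfies $(*)$. Then
$$M\simeq\bigotimes_C\Fo(m_C,v_C,\mathbf{s}_C)(t_C)$$
for some integers $m_C\geq 1$ with sum $k$, some $v_C,t_C\in A$ and some sequences $\mathbf{s}_C$. In particular the $F_{z/w}$ are, up to monomials, products of ribbon functions, and
$$k_n=\sum_Ct_C^{2n}\big(1+v_C^{2n}+\cdots+v_C^{2(m_C-1)n}\big).$$
\end{theo}

\noindent Conversely, these tensor products are connected based Fock spaces satisfying $(*)$. Their positivity is the Schur positivity of skew ribbon functions, proved in the preprint \cite{GH} of Grojnowski and Haiman. We do not use it.

The proof occupies Sections 4.2--4.6. By Theorem 2.1, applied to the specialization of $M$, we may assume that $B=\Pi^k$ and $\overline{F_{z/w}}=s_{z/w}$. By positivity, $F_{z/w}$ is obtained by writing $s_{z/w}$ as a sum of Schur functions, with repetitions, and multiplying each term by a monomial. We put $[x]=x-x^{-1}$ for $x\in A$. The maps $x\mapsto x^2$ and $x\mapsto[x]$ are injective on $A$.

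\paragraph{4.2} If $a$ is addable to $w$, we call the monomial $\wt(a|w)=\la Uw,w+a\ra$ a \textit{weight}. The diagonal entries of $[D,U]=k_1$ give
\begin{equation}\label{E:diag}
\sum_{a\ \mathrm{addable}}\wt(a|w)^2-\sum_{a\ \mathrm{corner}}\wt(a|w-a)^2=k_1 .
\end{equation}
For distinct boxes $a,b$ addable to $w$, put $\varphi(a,b)=\wt(b|w+a)/\wt(b|w)$. The other entries of $[D,U]=k_1$ give $\varphi(b,a)=\varphi(a,b)^{-1}$. The coefficients of $h_2$ and $e_2$ in $F_{w+a+b/w}$ are monomials whose sum is $\la U^2w,w+a+b\ra$. Hence
\begin{equation}\label{E:two}
F_{w+a+b/w}=\wt(a|w)\,\wt(b|w)\,\big(v(a,b)\,h_2+v(a,b)^{-1}e_2\big),
\end{equation}
where $v(a,b)=v(b,a)$ is one of $\varphi(a,b)$ and $\varphi(b,a)$.

\begin{lem}\label{L:wt} There are only finitely many distinct weights. The monomials $\varphi(a,b)$ and $v(a,b)$ do not depend on $w$.
\end{lem}
\noindent\textit{Proof.} By (\ref{E:diag}) and induction on $|w|$, every weight is one of the $k$ monomials $\wt(a|o)$.

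Any $w$ to which $a$ and $b$ are addable is reached from the smallest one by adding boxes other than $a$ and $b$. So it is enough to compare $w$ and $w+c$, where $c$ is a third addable box. We indicate the base point by a subscript. The ratio
$$\frac{\varphi_{w+c}(a,b)}{\varphi_w(a,b)}=\frac{\wt(b|w+a+c)\,\wt(b|w)}{\wt(b|w+c)\,\wt(b|w+a)}$$
is unchanged when $a$ and $c$ are exchanged, and is inverted when $a$ and $b$ are exchanged. As the product of these two transpositions has order three, the ratio equals its inverse, and so it is $1$. Next, since $D$ commutes with $p_2$,
$$\la p_2(w+c),U(w+a+b)\ra=\la D(w+c),p_2^*(w+a+b)\ra .$$
Only $w+a+b+c$ contributes on the left, and only $w$ on the right. After division by $\wt(a|w)\wt(b|w)\wt(c|w)$ the equality reads
$$[v_{w+c}(a,b)]\,\varphi(c,a)\varphi(c,b)\varphi(a,c)\varphi(b,c)=[v_w(a,b)].$$
Thus $v_{w+c}(a,b)=v_w(a,b)$.\qed

\paragraph{}Thus $\varphi(a,b)$ and $v(a,b)$ are defined for any two incomparable boxes. We call $a$ and $b$ \textit{linked} if $\varphi(a,b)\neq1$. We then draw an arrow $a\to b$ if $v(a,b)=\varphi(a,b)$, and an arrow $b\to a$ otherwise. In both cases $v(a,b)$ is the \textit{label} of the arrow. The linked pairs will turn out to be the attacking pairs in the description of ribbon functions given in \cite{HHL}.

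\begin{lem}\label{L:three} i) Let $a,a'$ be boxes with a common edge such that $\ct(a')=\ct(a)+1$, and let $b$ be incomparable with both. Then $a\to b$ if and only if $b\to a'$, and these two arrows have the same label.\\
ii) Let $a,b,c$ be pairwise incomparable. If $a\to b$ and $a\to c$, then $b$ and $c$ are linked. If moreover $b\to c$, then $v(a,b)=v(b,c)$. There is no cycle $a\to b\to c\to a$.
\end{lem}
\noindent\textit{Proof.} See Section 5.2.\qed

\paragraph{4.3} The \textit{diagonal} $(i,d)$ is the set of boxes of content $d$ in component $i$. Call $(i,d)$ and $(j,e)$ \textit{separated} if $i\neq j$ or $|d-e|\geq2$. Incomparable boxes lie on separated diagonals. Conversely, finitely many pairwise separated diagonals contain pairwise incomparable boxes: within one component, take them in consecutive rows far down, in order of decreasing content.

\begin{lem}\label{L:diag} The existence, direction and label of an arrow between two incomparable boxes depend only on their diagonals. For the resulting arrows between diagonals we have, with equal labels,
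\begin{equation}\label{E:shift}
(i,d)\to(j,e)\quad\Longleftrightarrow\quad(j,e)\to(i,d+1).
\end{equation}
No two diagonals of the same component are linked.
\end{lem}
\noindent\textit{Proof.} Let $a$ and $a^+$ be consecutive boxes of a diagonal, both incomparable with $b$. Let $a'$ and $a''$ be the boxes to the right of $a$ and below $a$. They lie between $a$ and $a^+$, so they are incomparable with $b$. By Lemma \ref{L:three} i), with equal labels,
$$a\to b\iff b\to a'\iff a^+\to b,\qquad b\to a\iff a''\to b\iff b\to a^+ .$$
This proves the first assertion for boxes in different components.

Now let $a,b$ lie in one component, in rows $r,r'$, with $g=\ct(a)-\ct(b)\geq 2$. They are incomparable if and only if $0<r'-r<g$. If $g\geq3$, any two such pairs $(r,r')$ are joined by a sequence of such pairs in which one coordinate changes by one at each step. So the same argument applies. If $g=2$, then $a$ and $b$ are the right and lower neighbours of a box, and the three boxes form a skew shape $z/w$ with $s_{z/w}=s_{(2,1)}$. Then $\la U^3w,z\ra$ is twice a monomial. The two paths from $w$ to $z$ therefore have the same weight, which means that $\varphi(a,b)=1$. The first assertion is proved, and linked diagonals of one component are at distance at least $3$.

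If either side of (\ref{E:shift}) holds, it follows that $(i,d)$ and $(i,d+1)$ are both separated from $(j,e)$. They then contain neighbouring boxes which are incomparable with a suitable box $b$ of $(j,e)$. (For $i=j$, take $b$ far down, and use the row above $b$ or the column to its left.) So (\ref{E:shift}) follows from Lemma \ref{L:three} i). Applying it twice shows that the arrows are invariant under a simultaneous translation of all contents.

Put $E=\{d\;|\;(i,0)\to(i,d)\}$. By (\ref{E:shift}) this set is stable under $d\mapsto1-d$. If it is not empty it contains some $d\geq3$. By Lemma \ref{L:three} ii) the diagonals $(i,d)$ and $(i,1-d)$ are then linked, so $E$ contains $2d-1$ or $2d$. Hence $E$ is infinite. For every $N$ we can thus find pairwise incomparable boxes $a,b_1,\ldots,b_N$ with $a\to b_l$ for all $l$. They are all addable to some $w$, and the monomials
$$\wt(a|w)\prod_{l\in I}\varphi(b_l,a),\qquad I\subset\{1,\ldots,N\},$$
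are weights. At least $N+1$ of them are distinct, because a finite nonempty subset of $A$ is not stable under any nontrivial translation. This contradicts Lemma \ref{L:wt}.\qed

\paragraph{4.4} We can now describe all the arrows.

\begin{prop} There is a partition of $\{1,\ldots,k\}$ into classes, and for each class $C$, of cardinality $m_C$, there are $v_C\in A$ and integers $\mathbf{s}_C=(s_i)_{i\in C}$, pairwise incongruent modulo $m_C$, with the following property. Put $\pos(a)=s_i+m_C\,\ct(a)$ for $a$ in component $i\in C$. Then $a\to b$ if and only if the components of $a$ and $b$ lie in the same class $C$ and
$$0<\pos(b)-\pos(a)<m_C .$$
The label of such an arrow is $v_C$.
\end{prop}
\noindent\textit{Proof.} A diagonal $(i,d)$ has at most one arrow to a given component $j$. Indeed, suppose that it has arrows to $(j,e)$ and $(j,e')$, with $e<e'$. If $e'\geq e+2$, these two diagonals are linked by Lemma \ref{L:three} ii), against Lemma \ref{L:diag}. If $e'=e+1$, then (\ref{E:shift}) gives $(j,e)\to(i,d)$, which is absurd.

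Write $i\sim j$ if $i=j$ or if some diagonals of these two components are linked. In the second case, by (\ref{E:shift}), each diagonal of either component has exactly one arrow to the other, and all these arrows have the same label $v_{ij}$. By Lemma \ref{L:three} ii), $\sim$ is an equivalence relation.

Let $C$ be a class, and $m=m_C$. Take one diagonal in $C$ together with the $m-1$ targets of its arrows. By Lemma \ref{L:three} ii) they form a tournament without $3$-cycles. So they can be numbered $(i_1,d_1),\ldots,(i_m,d_m)$ in such a way that all arrows go from smaller to larger index. For $l<l'$ and $e\in\Z$ we get
$$(i_l,d_l+e)\to(i_{l'},d_{l'}+e)\to(i_l,d_l+e+1),$$
and there are no other arrows in $C$. This is the required description, with $s_{i_l}=l-md_l$.

Finally let $i,j,j'\in C$ be distinct. After exchanging $j$ and $j'$ if necessary, there are boxes $a,b,c$ in the components $j,i,j'$ with $\pos(a)<\pos(b)<\pos(c)<\pos(a)+m$. By Lemma \ref{L:three} ii) we have $v_{ij}=v_{ij'}$. So all the labels in $C$ are equal. If $m=1$ we put $v_C=1$.\qed

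\paragraph{4.5} Let $M^0=\bigotimes_C\Fo(m_C,v_C,\mathbf{s}_C)$. Its basis is $\Pi^k$, and we denote its weights by $\wt^0$. Let $a,b$ be addable boxes in a class $C$ with $0<\pos(b)-\pos(a)<m_C$. Adding $a$ raises the spin of $b$ by one, and $h_2$ adds $a$ before $b$. The spins of any other two addable boxes do not affect each other. Hence $M^0$ has the same monomials $\varphi(a,b)$ and $v(a,b)$ as $M$. In particular the ratio $\beta(a)=\wt(a|w)/\wt^0(a|w)$ does not depend on $w$.

\begin{lem}\label{L:beta} The ratio $\beta$ is constant on the boxes of each class.
\end{lem}
\noindent\textit{Proof.} Let $N_w(a)$ be $\wt^0(a|w)^2$ if $a$ is addable to $w$, be $-\wt^0(a|w-a)^2$ if $a$ is a corner of $w$, and be $0$ otherwise. By (\ref{E:diag}) for $M^0$ and for $M$, the two sums
\begin{equation}\label{E:sums}
\sum_aN_w(a),\qquad\sum_a\beta(a)^2N_w(a)
\end{equation}
do not depend on $w$. Let $c$ be a box in component $i\in C$, and put $m=m_C$, $l=\pos(c)$. We compare $w$ and $w+c$. The only terms which can change are those of boxes in $C$ with position in $[l-m,l+m]$. For $j\in C\setminus\{i\}$, these terms involve just the three sites of $s_j+m\Z$ which lie strictly between $l-2m$ and $l+m$. Any pattern of beads on these three sites is realized by some partition $w^{(j)}$.

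First leave all these sites empty. Choose $w^{(i)}$ so that $c$ is addable to $w$, and so that the boxes $c'$ and $c''$ to the right of $c$ and below $c$ are addable to $w+c$. All the spins concerned are zero. The term of $c$ changes from $1$ to $-1$, those of $c'$ and $c''$ change from $0$ to $1$, and no other term changes. Hence $2\beta(c)^2=\beta(c')^2+\beta(c'')^2$. As these are monomials, $\beta(c)=\beta(c')=\beta(c'')$. So $\beta$ has a constant value $\beta_i$ on component $i$.

Now modify this choice, for one $j\in C\setminus\{i\}$, by placing a bead on the smallest of its three sites. Then exactly one term of component $j$ changes, and it is multiplied by $v_C^{-2}\neq1$. Let $\eta\neq0$ be this change. By the first sum in (\ref{E:sums}), the terms of component $i$ change in total by $-\eta$. By the second, $(\beta_j^2-\beta_i^2)\eta=0$. Thus $\beta_i=\beta_j$.\qed

\paragraph{4.6}\textit{Proof of Theorem 4.1.} Let $t_C$ be the value of $\beta$ on $C$, and replace $M^0$ by $\bigotimes_C\Fo(m_C,v_C,\mathbf{s}_C)(t_C)$. Then $p_1=p_1^0$. We also have $p_2=p_2^0$. For two incomparable boxes this follows from (\ref{E:two}). For a domino $z/w$, both $F_{z/w}$ and $F^0_{z/w}$ equal $\la U^2w,z\ra\, s_{z/w}$.

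Suppose that $\delta=p_j-p_j^0$ is nonzero, with $j\geq3$ minimal. This operator commutes with $U$ and $D$. By Lemma \ref{L:prim},
$$F_{z/w}=F^0_{z/w}+\kappa p_j,\qquad\text{where}\quad j\kappa=\la\delta w,z\ra .$$
The coefficients of $h_j$ and $e_j$ in the Schur expansions of $F_{z/w}$ and $F^0_{z/w}$ lie in $R_+$, and specialize to those of $s_{z/w}$. If $\kappa\neq0$, both $h_j$ and $e_j$ must therefore occur in $s_{z/w}$. So
\begin{equation}\label{E:anti}
\la\delta w,z\ra\neq0\quad\Longrightarrow\quad w\subset z\ \text{and}\ z/w\ \text{consists of}\ j\ \text{corners of}\ z .
\end{equation}

Choose $w$ of least size with $\delta w\neq0$, and let $z$ occur in $\delta w$. We have $D\delta w=\delta Dw=0$. If $z$ had a corner $b\in w$, then $z$ would be the only term of $\delta w$ contributing to the coefficient of $z-b$ in $D\delta w$. Hence $w$ is obtained from $z$ by removing all its corners. In particular $w$ is the only element of its size such that $z$ occurs in $\delta w$. If $w$ had a corner $b$, then $z$ would occur in $\delta U(w-b)=U\delta(w-b)=0$. Therefore $w=o$, and $z$ consists of single boxes in $j$ distinct components.

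Suppose more generally that $\la\delta w,z\ra\neq0$ and that every component of $z$ has at most one row. Let $a\in z/w$, and let $a'$ be the box to its right. Take the coefficient of $z+a'$ in $U\delta w=\delta Uw$. By (\ref{E:anti}) there is one term on each side, and
$$\wt(a'|z)\,\la\delta w,z\ra=\wt(a|w)\,\la\delta(w+a),z+a'\ra .$$
So we may slide each of the $j$ boxes along its row as far as we like, keeping $\kappa\neq0$. Slide them until no two are linked. Then all orders of adding them have the same weight $\alpha\in A$, and $F^0_{z/w}=\alpha p_1^j$ by Theorem 1.5. The coefficient of $s_{(j)}$ in $F_{z/w}$ is a monomial $\alpha'=\alpha+\kappa$. The coefficient of $s_{(j-1,1)}$ is
$$(j-1)\alpha-\kappa=j\alpha-\alpha' .$$
It lies in $R_+$, so $\alpha'=\alpha$ and $\kappa=0$. This contradiction shows that $M=M^0$.\qed

\section{Appendix}

\paragraph{5.1}\textit{Proof of Lemma \ref{L:tens}.} Write $M=\bigoplus_{b\in B^I}Q_b$, where $Q_b$ is the copy of $S_I$ with lowest vector $b$. Put $V=\sum_{\sigma\in I}\sigma$. Every basis element of $Q_b$ occurs in some $V^nb$.

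By (\ref{E:heis}), the operators of $H(\rho)$ and their adjoints commute with the operators of $H_I$ and their adjoints. Let $f$ be a basis element of $H(\rho)$. For $b\in B^I$ the vectors $fb$ and $f^*b$ are killed by the $\sigma^*$, $\sigma\in I$. By positivity so are their constituents. Thus $\Z B^I$ is stable under $H(\rho)$ and its adjoints. By the first step of Section 3.3 it is a direct sum of copies of $\Lambda^{\otimes k}$, where $k=|\Gamma_\rho|$.

Let $f_{b'b}:Q_b\to Q_{b'}$ be a block of $f$. It has nonnegative entries and commutes with $H_I$, and so does its adjoint. Hence
\begin{equation}\label{E:block}
f_{b'b}(V^nb)=\la fb,b'\ra\,V^nb',\qquad f_{b'b}^*(V^nb')=\la fb,b'\ra\,V^nb .
\end{equation}
In particular $f_{b'b}=0$ if $\la fb,b'\ra=0$. We may therefore consider a single copy of $\Lambda^{\otimes k}$, and take $b,b'$ in $\Pi^k$.

Let $b'$ be obtained by adding a box to $b$, and put $T=\rho_{b'b}$. By (\ref{E:block}), $T$ kills no basis element, so $T^*T$ is a matrix of nonnegative integers with positive diagonal entries. It fixes every $V^nb$, hence $T^*T=1$. Likewise $TT^*=1$. So $T$ is an isomorphism of $H_I$-modules which respects the bases.

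Let $x\neq x'$ be obtained by adding one box to $w$, and let $z=x\cup x'$. The block of $[\rho^*,\rho]=k$ from $Q_x$ to $Q_{x'}$ gives $\rho_{zx'}^{-1}\rho_{zx}=\rho_{x'w}\rho_{xw}^{-1}$, that is,
$$\rho_{zx}\,\rho_{xw}=\rho_{zx'}\,\rho_{x'w}.$$
Any two saturated chains of $\Pi^k$ with the same ends are related by changes across such squares. So we can identify all the $Q_b$ with the lowest one in such a way that every nonzero block of $\rho$ is the identity.

If $f$ is a Schur function of degree $n$, the entries of $f_{b'b}$ are bounded by those of $(\rho^n)_{b'b}$, which is now a scalar matrix. So $f_{b'b}$ is diagonal, and by (\ref{E:block}) it is the scalar $\la fb,b'\ra$. Thus $\bigoplus_bQ_b\simeq\Lambda^{\otimes k}\otimes S_I=S_J$.\qed

\paragraph{5.2}\textit{Proof of Lemma \ref{L:three}.} In both cases let $z$ be the order ideal generated by the three boxes, and let $w\in\Pi^k$ be obtained from $z$ by removing them. We compute both sides of
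\begin{equation}\label{E:comm}
\la p_1p_2w,z\ra=\la p_2p_1w,z\ra .
\end{equation}

For i), let $a_1<a_2$ be the two boxes $a,a'$. Put $\eta=1$ if they lie in a row, so that $a_1=a$, and $\eta=-1$ if they lie in a column, so that $a_1=a'$. Put $x=\varphi(a_1,b)$ and $y=\varphi(a_2,b)$. Write $v(a_1,b)=x^{\varepsilon_1}$ and $v(a_2,b)=y^{\varepsilon_2}$ with $\varepsilon_1,\varepsilon_2=\pm1$. After division by $\wt(a_1|w)\wt(a_2|w+a_1)\wt(b|w)$, the relation (\ref{E:comm}) becomes
$$\eta\,xy+\varepsilon_1[x]\,y^{-1}=\eta\,(xy)^{-1}+\varepsilon_2\,x[y].$$
Since $[xy]=x[y]+[x]y^{-1}$, this says that
$$(\eta+\varepsilon_1)\,[x]\,y^{-1}+(\eta-\varepsilon_2)\,x[y]=0 .$$
For either value of $\eta$, one of the two terms is nonzero exactly when $a\to b$, and the other is nonzero exactly when $b\to a'$. So these conditions are equivalent. When they hold we have $\varepsilon_1=-\varepsilon_2=\eta$ and $[xy]=0$. Then $y=x^{-1}$, and the two labels agree.

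For ii), divide by $\wt(a|w)\wt(b|w)\wt(c|w)$. The left-hand side of (\ref{E:comm}) becomes
$$G=\sum[v(a,b)]\,\varphi(a,c)\varphi(b,c),$$
summed over the three cyclic permutations of $(a,b,c)$. The right-hand side is the same sum with each $\varphi$ inverted. Hence
\begin{equation}\label{E:tri}
\sum[v(a,b)]\,[\varphi(a,c)\varphi(b,c)]=0 .
\end{equation}
Let $a\to b$ and $a\to c$ have labels $x$ and $u$. If $b$ and $c$ were not linked, (\ref{E:tri}) would read $2[x][u]=0$, which is false. If $b\to c$ with label $y$, it reads
$$0=[x][uy]-[y][xu]+[u][xy^{-1}]=2[u][xy^{-1}],$$
so that $x=y$.

Finally suppose that $a\to b\to c\to a$, with labels $x_1,x_2,x_3$. Put $X_l=x_l^{-2}\neq1$. Then
$$(x_1x_2x_3)^{-1}G=X_1+X_2+X_3-X_1X_2-X_2X_3-X_3X_1 .$$
On the other hand $s_{z/w}=s_{(3)}+2s_{(2,1)}+s_{(1,1,1)}$, and these three Schur functions pair with $p_1p_2$ to give $1$, $0$ and $-1$. By positivity $G$ is a difference of two monomials. So at least two of the $X_l$ cancel in the expression above. Now $X_l$ can only cancel against the product of the other two. Up to symmetry we get $X_1=X_2X_3$ and $X_2=X_3X_1$. Then $X_3^2=1$, so $X_3=1$, a contradiction.\qed

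\end{document}
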